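\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic submanifolds and the Reeb flow]{Biharmonic submanifolds and the Reeb flow: a proof by Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fetcu and Oniciuc proved that an integral submanifold of a Sasakian
space form is proper-biharmonic if and only if the cylinder swept out
from it by the Reeb flow is proper-biharmonic. We give a short proof,
based on the fact that the tension field of the cylinder is a Jacobi
field along each orbit. The argument applies to any map into a
Riemannian manifold with a unit Killing vector field. Then, by
independent arguments, we shorten the classification of the biharmonic
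Legendre curves and the derivation of their equations in
$\mathbb{S}^{2n+1}$.
\end{abstract}


\maketitle

\section{Introduction}

A map $\psi:(M,h)\to(N,g)$ is \textit{harmonic} when its tension field
$\tau(\psi)=\trace\nabla d\psi$ vanishes (\cite{ES}), and
\textit{biharmonic} when it is critical for the \textit{bienergy}
$\frac12\int_M|\tau(\psi)|^2\,v_h$. By a result of G.~Y.~Jiang
(\cite{Jiang}), the second condition means that the \textit{bitension
field}
\begin{equation}\label{eq:bitension}
\tau_2(\psi)=\sum_{j}\Big\{\nabla_{X_j}\nabla_{X_j}\tau(\psi)
-\nabla_{\nabla_{X_j}X_j}\tau(\psi)
+R\big(\tau(\psi),d\psi(X_j)\big)d\psi(X_j)\Big\}
\end{equation}
vanishes, where $\{X_j\}$ is a local orthonormal frame field on $M$ and
$R$ is the curvature tensor field of $N$. A biharmonic map which is not
harmonic is said to be \textit{proper-biharmonic}. For a submanifold,
these terms refer to the isometric immersion that defines it.

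In Sasakian space forms, J.~Inoguchi determined the biharmonic Legendre
curves and Hopf cylinders when the ambient dimension is $3$
(\cite{Ino}), and K.~Arslan, R.~Ezentas, C.~Murathan and T.~Sasahara
studied biharmonic anti-invariant submanifolds (\cite{AEMS}). D.~Fetcu
and C.~Oniciuc treated Legendre curves in all dimensions in \cite{FO}.
There they also proved that sweeping an integral submanifold along the
Reeb flow preserves proper-biharmonicity, in both directions
(\cite[Theorem 4.1]{FO}). This theorem was used again in
\cite{FO2,FO3}. Its original proof, the only complete one we know,
computes the Laplacian term and the curvature term of $\tau_2$
separately, from the Sasakian structure equations.

Two other approaches are close to ours. A variational argument for one
implication, in the compact case, appears in \cite[Remark 4.2]{FO}; see
\cite{MOR} for reduction methods in general. Y.-L.~Ou wrote the
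bitension field of a map defined on a Riemannian product as the sum of
the bitension fields of the partial maps and two mixed terms
(\cite[Proposition 2.1]{Ou}). We use the same elementary splitting, and
our observation is that the only mixed term which remains vanishes by
the Jacobi equation.

The main purpose of this note is to prove the theorem of Fetcu and
Oniciuc in this way. This is done in Section 3, with no integration and
no formula for the curvature of $N$. Section 4, which is not needed for
that proof, gives shorter derivations of the results of \cite{FO} on
Legendre curves.

An introduction to biharmonic maps can be found in \cite{MO}.

\medskip
\noindent\textbf{Conventions.} All objects are smooth. Levi-Civita
connections and their pull-backs are denoted by $\nabla$, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Statements of \cite{FO} are
numbered as in the preprint of June 2007.

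\section{Preliminaries}

\subsection{Isometries and Jacobi fields}

We need three standard facts.

\begin{enumerate}
\item[(A)] If $\phi$ is an isometry of $N$, then
$\tau(\phi\circ\psi)=d\phi(\tau(\psi))$ and
$\tau_2(\phi\circ\psi)=d\phi(\tau_2(\psi))$, because $\phi$ preserves
$\nabla$ and $R$.

\item[(B)] The orbits of a unit Killing vector field $\xi$ are
geodesics, because
$g(\nabla_\xi\xi,Y)=-g(\nabla_Y\xi,\xi)=-\frac12Y|\xi|^2=0$ for all $Y$.

\item[(C)] The variation field $V$ of a variation of a geodesic
$\gamma$ through geodesics satisfies the Jacobi equation
$\nabla_{\gamma'}\nabla_{\gamma'}V+R(V,\gamma')\gamma'=0$
(\cite[Chapter 5]{dC}).
\end{enumerate}

\subsection{Sasakian manifolds}

On a Sasakian manifold $(N^{2n+1},\varphi,\xi,\eta,g)$ (see
\cite{Blair}) the \textit{Reeb vector field} $\xi$ has unit length,
$\eta=g(\xi,\cdot)$, $\varphi^2=-\mathrm{Id}+\eta\otimes\xi$,
$g(X,\varphi Y)=d\eta(X,Y)$, and
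\begin{equation}\label{eq:sasaki}
\nabla_X\xi=-\varphi X,\qquad
(\nabla_X\varphi)Y=g(X,Y)\xi-\eta(Y)X.
\end{equation}
As $\varphi$ is skew-symmetric, $\xi$ is a Killing vector field. A
submanifold is \textit{integral} if it is orthogonal to $\xi$, and a
\textit{Legendre curve} is an integral submanifold of dimension $1$. A
submanifold tangent to $\xi$ is \textit{anti-invariant} if $\varphi$
takes its tangent vectors to normal vectors.

A \textit{Sasakian space form} $N(c)$ is a Sasakian manifold of constant
$\varphi$-sectional curvature $c$. The standard formula for its
curvature (\cite{Blair}), needed only in Section 4, gives for a unit
vector $X\perp\xi$ and for $Y\perp X,\xi$
\begin{equation}\label{eq:curv}
R(Y,X)X=\lambda Y+\mu\, g(Y,\varphi X)\varphi X,\qquad
\lambda=\frac{c+3}{4},\quad \mu=\frac{3(c-1)}{4}.
\end{equation}

\section{Biharmonic submanifolds and the Reeb flow}

Let $\{\phi_t\}_{t\in\mathbb{R}}$ be the flow of a vector field $\xi$ on
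$(N,g)$. To a map $\psi:(M,h)\to N$ we associate the \textit{cylinder}
$$
F:(I\times M,\,dt^2+h)\to N,\qquad F(t,p)=\phi_t(\psi(p)).
$$
Here $I=\mathbb{R}$ or, when $F$ is $\ell$-periodic in $t$, we may take
$I=\mathbb{S}^1=\mathbb{R}/\ell\mathbb{Z}$.

\begin{theorem}\label{thm:killing}
If $\xi$ is a unit Killing vector field, then for any map $\psi$
\begin{equation}\label{eq:main}
\tau(F)_{(t,p)}=d\phi_t\big(\tau(\psi)_p\big),\qquad
\tau_2(F)_{(t,p)}=d\phi_t\big(\tau_2(\psi)_p\big).
\end{equation}
In particular, $F$ is proper-biharmonic if and only if $\psi$ is.
\end{theorem}

\begin{proof}
Put $F_t=\phi_t\circ\psi$ and $\gamma(t)=F(t,p)$. We take traces in the
frame $\{\partial_t,X_1,\dots,X_m\}$, where $\{X_j\}$ is a local
orthonormal frame field on $M$. Since the metric is a product,
$\nabla_{\partial_t}\partial_t=0$ and $\nabla_{X_j}X_j$ is the same as
on $M$. Thus, by (B) and (A),
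$$
\tau(F)=\nabla_{\gamma'}\gamma'+\tau(F_t)=\tau(F_t)=d\phi_t(\tau(\psi)).
$$
As $\tau(F)$ restricts to $\tau(F_t)$ on $\{t\}\times M$, the terms of
\eqref{eq:bitension} given by the $X_j$ add up to $\tau_2(F_t)$. Hence
$$
\tau_2(F)=\tau_2(F_t)
+\big\{\nabla_{\gamma'}\nabla_{\gamma'}V+R(V,\gamma')\gamma'\big\},
\qquad V(t)=d\phi_t\big(\tau(\psi)_p\big).
$$
Choose a curve $\sigma$ in $N$ with $\sigma(0)=\psi(p)$ and
$\sigma'(0)=\tau(\psi)_p$. Then $V$ is the variation field of the family
of orbits $t\mapsto\phi_t(\sigma(s))$, and all of these are geodesics.
By (C) the expression in braces is zero, and by (A)
$\tau_2(F_t)=d\phi_t(\tau_2(\psi))$. The last assertion follows because
$d\phi_t$ is injective.
\end{proof}

We now obtain \cite[Theorem 4.1]{FO}, where $N$ was required, in
addition, to be a strictly regular space form.

\begin{theorem}\label{thm:FO}
Let $\mathbf{i}:M\to N$ be an integral submanifold of a Sasakian
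manifold and let $\{\phi_t\}$ be the Reeb flow. Then
$$
F:(I\times M,\,dt^2+\mathbf{i}^*g)\to N,\qquad
F(t,p)=\phi_t(\mathbf{i}(p)),
$$
is an anti-invariant isometric immersion, and it is proper-biharmonic if
and only if $M$ is proper-biharmonic in $N$.
\end{theorem}

\begin{proof}
For $b\in\mathbb{R}$ and $X\in T_pM$ we have
$dF(b\,\partial_t+X)=d\phi_t(b\,\xi+d\mathbf{i}(X))$. The isometry
$\phi_t$ preserves $\xi$, and $\xi\perp d\mathbf{i}(X)$, so
$F^*g=dt^2+\mathbf{i}^*g$ and $F^*\eta=dt$. The first equality says that
$F$ is an isometric immersion. The second gives $F^*d\eta=0$, which is
anti-invariance. Now apply Theorem \ref{thm:killing} with
$\psi=\mathbf{i}$.
\end{proof}

\begin{remark}
Both proofs are local. If $\xi$ is not complete, they apply on the open
subset of $\mathbb{R}\times M$ where $F$ is defined.
\end{remark}

\begin{remark}
The two terms in braces are evaluated separately in \cite{FO}, where
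they turn out to be $-\tau(F)$ and $\tau(F)$. Their cancellation is
therefore an instance of the Jacobi equation, and does not depend on the
Sasakian structure.
\end{remark}

\section{Biharmonic Legendre curves in Sasakian space forms}

Let $\gamma$ be a Legendre curve in $N^{2n+1}(c)$, parametrized by arc
length, with tangent vector field $T$. A prime on a vector field along
$\gamma$ stands for $\nabla_T$. As in \cite{FO}, we take $\gamma$ to be
a \textit{Frenet curve of osculating order $r$}: there are orthonormal
fields $E_1=T,\dots,E_r$ and positive functions
$\kappa_1,\dots,\kappa_{r-1}$ such that
$$
E_j'=-\kappa_{j-1}E_{j-1}+\kappa_jE_{j+1},
$$
where $\kappa_j=0$ for $j=0$ and for $j\geq r$. When the $\kappa_j$ are
constant, we speak of a \textit{circle} if $r=2$ and of a
\textit{helix} if $r=3$. We exclude geodesics, so $r\geq2$, and we set
$$
H=T'=\kappa_1E_2,\qquad f=g(E_2,\varphi T),\qquad
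u=g(H,\varphi T)=\kappa_1f.
$$

\subsection{The classification}

The four cases of \cite{FO} can be solved together, once the biharmonic
equation is paired with $\xi$.

\begin{theorem}\label{thm:curves}
The curve $\gamma$ is proper-biharmonic if and only if $\kappa_1$ and
$\kappa_2$ are constant and
\begin{equation}\label{eq:system}
\kappa_1^2+\kappa_2^2=\lambda+\mu f^2,\qquad
\kappa_2\kappa_3E_4=-\mu f(\varphi T-fE_2).
\end{equation}
In that case $f$ is constant as well.
\end{theorem}

\begin{proof}
By \eqref{eq:sasaki}, $\xi'=-\varphi T$ and
$(\varphi T)'=\xi+\varphi H$. Differentiating $g(T,\xi)=0$ three times,
and the definition of $u$ once, we find
\begin{equation}\label{eq:xi}
g(H,\xi)=0,\quad g(H',\xi)=u,\quad g(H',\varphi T)=u',\quad
g(H'',\xi)=2u'.
\end{equation}
From \eqref{eq:curv} we get
$\tau_2(\gamma)=H''+\lambda H+\mu u\,\varphi T$. The Frenet equations
give $g(H'',T)=-3\kappa_1\kappa_1'$, and so
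$$
g(\tau_2(\gamma),T)=-3\kappa_1\kappa_1',\qquad
g(\tau_2(\gamma),\xi)=2u'.
$$
Thus $\kappa_1$ and $f$ are constant if $\gamma$ is biharmonic. Whenever
$\kappa_1$ is constant, the Frenet equations yield
$$
\frac{\tau_2(\gamma)}{\kappa_1}
=(\lambda+\mu f^2-\kappa_1^2-\kappa_2^2)E_2
+\kappa_2'E_3+\kappa_2\kappa_3E_4+\mu f(\varphi T-fE_2).
$$
This proves that the conditions are sufficient. Conversely, let $\gamma$
be biharmonic. The last three terms are orthogonal to $E_2$, so the
first equation of \eqref{eq:system} holds. Then $\kappa_2$ is constant,
and the second equation follows.
\end{proof}

Theorems 3.3, 3.6, 3.7 and 3.9 of \cite{FO} are read off from
\eqref{eq:system}.

\medskip
\noindent\textbf{Cases I and II: $c=1$ or $f\equiv0$.} Here $\mu f=0$.
So $\gamma$ is proper-biharmonic exactly when it is a circle or a helix
with $\kappa_1^2+\kappa_2^2=\frac{c+3}{4}$, which requires $c>-3$.

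If $f\equiv 0$, the fields $T,\varphi T,E_2,\varphi E_2,\xi$ are
orthonormal and $n\geq2$. For a helix, \eqref{eq:xi} also gives
$E_3\perp\xi,\varphi T$, and differentiating $g(E_3,\varphi T)=0$ gives
$E_3\perp\varphi E_2$. Then $E_3$ is a sixth orthonormal field and
$n\geq3$.

\medskip
\noindent\textbf{Case III: $f\equiv\pm1$.} From $E_2=\pm\varphi T$ we get
$E_2'=-\kappa_1T\pm\xi$, so that $\kappa_2=1$, $E_3=\pm\xi$ and $r=3$.
The system reduces to $\kappa_1^2=c-1$, which requires $c>1$.

\medskip
\noindent\textbf{Case IV: all other curves.} If $\gamma$ is biharmonic,
then $\mu\neq0$ and $f$ is a constant with $0<|f|<1$. The second
equation of \eqref{eq:system} forces $r\geq4$ and
$\varphi T\in\Span\{E_2,E_4\}$. Hence $\gamma$ is proper-biharmonic
exactly when $\kappa_1,\kappa_2$ are constant,
$\varphi T=\cos\alpha\,E_2+\sin\alpha\,E_4$ for a constant
$\alpha\notin\frac{\pi}{2}\mathbb{Z}$, and
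$$
\kappa_1^2+\kappa_2^2=\frac{c+3}{4}+\frac{3(c-1)}{4}\cos^2\alpha,\qquad
\kappa_2\kappa_3=-\frac{3(c-1)}{8}\sin2\alpha.
$$
Both right-hand sides must be positive, which rules out $c\leq-3$.

\subsection{Explicit equations in spheres}

Let $\langle\,,\rangle$ be the Euclidean inner product of
$\mathbb{C}^{n+1}$. On the unit sphere $\mathbb{S}^{2n+1}$, with round
metric $g_0$ and connection $\nabla^0$, put $\xi_0=-\mathrm{i}z$ and
$\eta_0=g_0(\xi_0,\cdot)$, and let $\varphi X$ be the tangent part of
$\mathrm{i}X$. For $a>0$, Tanno's structure
$$
\xi=\xi_0/a,\qquad \eta=a\eta_0,\qquad
g=ag_0+a(a-1)\eta_0\otimes\eta_0
$$
is that of a Sasakian space form with $c=\frac4a-3$, and
$$
\nabla_XY=\nabla^0_XY-(a-1)\big(\eta_0(X)\varphi Y+\eta_0(Y)\varphi X\big)
$$
(\cite{Tanno,Blair}). Denote by a dot the derivative in
$\mathbb{C}^{n+1}$. If $X$ is a vector field along a Legendre curve
$\gamma$, and if $a=1$ or $X\perp\xi$, it follows that
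\begin{equation}\label{eq:gauss}
g(X,\cdot)=a\langle X,\cdot\rangle,\qquad
\dot X=X'-\tfrac1a\,g(X,T)\gamma.
\end{equation}

The next result contains Theorems 3.12--3.14 of \cite{FO}. In part 1),
the shape of the curve goes back to \cite{CMO}, and the splitting
$\gamma=(P+Q)/\sqrt2$ used in the proof is the decomposition into
eigenfunctions of \cite[Theorem 3.1]{BMO}. It replaces the linear
systems solved in \cite{FO}.

\begin{theorem}\label{thm:explicit}
Let $\gamma$ be a proper-biharmonic Legendre curve in
$(\mathbb{S}^{2n+1},g)$, parametrized by arc length.

\noindent 1) If $a=1$ or $f=0$, then $k=\sqrt a\,\kappa_1\in(0,1]$ and
$$
\gamma(s)=\tfrac1{\sqrt2}\big(\cos(As)e_1+\sin(As)e_2
+\cos(Bs)e_3+\sin(Bs)e_4\big),
$$
where $A=\sqrt{(1+k)/a}$, $B=\sqrt{(1-k)/a}$, and the $e_j$ are constant
orthonormal vectors. For the circle, $B=0$ and $e_4$ is omitted. The
numbers $\omega_{jl}=\langle e_j,\mathrm{i}e_l\rangle$ satisfy
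$$
\omega_{13}=\omega_{14}=\omega_{23}=\omega_{24}=0,\qquad
A\omega_{12}+B\omega_{34}=0,
$$
and they all vanish if $f=0$ or if $\gamma$ is a circle.

\noindent 2) If $f=1$, then $a<1$ and
$$
\gamma(s)=\sqrt{\tfrac{B}{A+B}}\,\exp(-\mathrm{i}As)e_1
+\sqrt{\tfrac{A}{A+B}}\,\exp(\mathrm{i}Bs)e_3,
$$
where $A=(\sqrt{2-a}-\sqrt{1-a})/\sqrt a$,
$B=(\sqrt{2-a}+\sqrt{1-a})/\sqrt a$, and $e_1,e_3$ are orthonormal for
the Hermitian product. Reversing the orientation gives the case $f=-1$.
\end{theorem}

\begin{proof}
We may assume that $\gamma$ is defined at $s=0$.

1) By Cases I and II, $r\leq3$, $\kappa_1^2+\kappa_2^2=1/a$, and
\eqref{eq:gauss} applies to every Frenet field. For the Euclidean unit
vector $\nu=\sqrt a\,E_2$ we obtain
$$
a\ddot\gamma=k\nu-\gamma,\qquad a\ddot\nu=k\gamma-\nu.
$$
Therefore the orthonormal vectors $P=(\gamma-\nu)/\sqrt2$ and
$Q=(\gamma+\nu)/\sqrt2$ satisfy $\ddot P=-A^2P$ and $\ddot Q=-B^2Q$.
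Their derivatives $\dot P,\dot Q$ are combinations of $T$ and
$\kappa_2E_3$, so they are orthogonal to $P$ and $Q$. Differentiating
these orthogonality relations gives $|\dot P|=A$, $|\dot Q|=B$ and
$\dot P\perp\dot Q$. Hence
$$
P=\cos(As)e_1+\sin(As)e_2,\qquad Q=\cos(Bs)e_3+\sin(Bs)e_4,
$$
with $e_j$ orthonormal, and $\gamma=(P+Q)/\sqrt2$.

Since $E_2\perp\xi$, we have
$\langle P,\mathrm{i}Q\rangle=\langle\gamma,\mathrm{i}\nu\rangle=0$ for
all $s$. As $A>B\geq0$, the non-zero products of $\cos(As)$ or $\sin(As)$
with $\cos(Bs)$ or $\sin(Bs)$ are linearly independent, and so
$\omega_{jl}=0$ for $j\leq2<l$. Consequently
$$
A\omega_{12}+B\omega_{34}=2\langle\gamma,\mathrm{i}\dot\gamma\rangle=0,
\qquad
A^3\omega_{12}+B^3\omega_{34}
=-2\langle\ddot\gamma,\mathrm{i}\dot\gamma\rangle=-2\kappa_1f/a,
$$
from which the last assertion of 1) follows.

2) By Case III, $a<1$ and $\kappa_1=\sqrt{c-1}=B-A$. As $AB=1/a$,
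equation \eqref{eq:gauss} with $X=T$ reads
$\ddot\gamma=\mathrm{i}(B-A)\dot\gamma-AB\gamma$. Its solution is
$$
\gamma(s)=\exp(-\mathrm{i}As)\,\frac{B\gamma(0)+\mathrm{i}\dot\gamma(0)}{A+B}
+\exp(\mathrm{i}Bs)\,\frac{A\gamma(0)-\mathrm{i}\dot\gamma(0)}{A+B}.
$$
The vectors $\gamma(0)$ and $\dot\gamma(0)$ are Hermitian orthogonal,
with squared norms $1$ and $AB$. Thus the two coefficient vectors are
Hermitian orthogonal, with squared norms $\frac{B}{A+B}$ and
$\frac{A}{A+B}$.
\end{proof}

\begin{remark}
The Reeb flow of $(\mathbb{S}^{2n+1},g)$ is multiplication by
$\exp(-\mathrm{i}t/a)$. By Theorem \ref{thm:FO}, each curve $\gamma$ of
Theorem \ref{thm:explicit} gives a proper-biharmonic anti-invariant
surface $F(t,s)=\exp(-\mathrm{i}t/a)\gamma(s)$. By \eqref{eq:main}, its
mean curvature is the constant $\kappa_1/2$.
\end{remark}

\end{document}
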